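\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,bm,geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\G}{\bm{G}}
\newcommand{\Ric}{\operatorname{Ric}}

\title{The Parabolic Anderson Model on Closed Manifolds:\\ a Proof without Geodesics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Chen and Ouyang proved that, under Dalang's condition, the parabolic Anderson model on a closed manifold of non-positive curvature can be started from any finite measure, and they obtained exponential moment bounds. Chen, Neel and Ouyang removed the curvature assumption. Both proofs locate the mass of a Brownian bridge by comparison geometry. We give a short proof, valid on every closed manifold, which bounds only the height of the bridge density. That bound comes from Bochner's formula and the maximum principle. The solution is then the sum of a geometrically convergent series, and pairing it with one exponential martingale gives an explicit lower bound on its moments for every initial measure.
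\end{abstract}

\tableofcontents

\section{Introduction}
Throughout, $M$ is a closed connected Riemannian manifold of dimension $d$, and $\Delta=\operatorname{div}\operatorname{grad}$. Given $\beta>0$ and a finite measure $\mu$ on $M$, the parabolic Anderson model is the equation
\begin{equation}\label{PAM}
\begin{cases}
\left(\partial_t-\frac12\Delta\right)u(t,x)=\beta u(t,x)\dot W,& t>0,\ x\in M,\\
u(0,\cdot)=\mu.
\end{cases}
\end{equation}
The Gaussian noise $W=W_{\alpha,\rho}$ is white in time. Its covariance operator in space is $(-\Delta)^{-\alpha}$ on functions of mean zero, and multiplication by $\rho$ on constants. With $P_t(x,y)$ the kernel of $e^{t\Delta/2}$, the equation is read in the It\^o--Walsh sense \cite{Wal86} as
\begin{equation}\label{mild}
u(t,x)=J_0(t,x)+\beta\int_0^t\!\int_M P_{t-s}(x,z)u(s,z)W(dz,ds),\qquad J_0(t,x):=\int_MP_t(x,y)\mu(dy).
\end{equation}

On $\R^d$, Dalang \cite{Dal99} identified the homogeneous noises for which such equations have random field solutions, and measures were admitted as initial data in \cite{CJKS14,CD15,CK19,Hua17}. The flat torus was treated in \cite{COV23}. Chen and Ouyang \cite{CO25} reached all closed manifolds of non-positive sectional curvature. The closest work to ours, and the simplest earlier proof we know, is that of Chen, Neel and Ouyang \cite{CNO26}. They dropped the curvature assumption and proved an asymptotic lower bound on the moments for measure-valued data.

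Our purpose is to give a simpler proof of the main theorem of \cite{CO25}, which we obtain in the following form. Dalang's condition here reads $\alpha>(d-2)/2$. Under it, the exponent
\begin{equation}\label{gamma}
\gamma:=\begin{cases} d/2-\alpha,&\alpha<d/2,\\ 1/2,&\alpha\ge d/2,\end{cases}
\qquad\text{satisfies}\quad 0<\gamma<1\quad\text{and}\quad\gamma\ge\frac d2-\alpha .
\end{equation}

\begin{theorem}\label{th:main}
Let $\alpha,\rho\ge0$ with $\alpha>(d-2)/2$, and let $\mu$ be a finite measure on $M$.

\smallskip\noindent
(1) Equation \eqref{PAM} has a unique mild solution. For all $p\ge2$, $t>0$ and $x\in M$,
\begin{equation}\label{upper}
\E[|u(t,x)|^p]^{1/p}\le 2J_0(t,x)e^{\theta t},\qquad \theta=C_*\left(p\beta^2+(p\beta^2)^{\frac1{1-\gamma}}\right),
\end{equation}
where $C_*$ depends only on $M$, $\alpha$ and $\rho$.

\smallskip\noindent
(2) Let $\rho>0$ and $c=\beta^2\rho/\operatorname{vol}(M)$. For all $p\ge2$, $t>0$ and $x\in M$,
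\begin{equation}\label{lower}
\E[|u(t,x)|^p]^{1/p}\ge J_0(t,x)e^{(p-1)ct/2}.
\end{equation}
In particular, if $\mu(dx)=f(x)dx$ with $f\ge\varepsilon>0$, then $\E[u(t,x)^2]\ge\varepsilon^2e^{ct}$ for all $t>0$.
\end{theorem}

This contains \cite[Theorem 1.1]{CO25} and, like \cite{CNO26}, assumes nothing about curvature. The $L^p(\Omega)$-continuity and the two-point correlation formula of \cite{CO25} are recovered in Theorem~\ref{th:wp}.

We now describe where the proof departs from the earlier ones. The difficulty in \cite{COV23,CO25,CNO26} is to estimate
\begin{equation}\label{key}
\int_0^tds\iint_{M^2}q(s,z)q'(s,z')\G(dz,dz'),\qquad q(s,z)=\frac{P_s(y,z)P_{t-s}(z,x)}{P_t(y,x)},
\end{equation}
where $\G$ is the spatial covariance, $q$ is the density of a Brownian bridge, and $q'$ is that of a second bridge. In \cite{CO25,CNO26} the heat kernels are replaced by Gaussian expressions. This leads to a combination of three squared distances, which has to be understood near every minimizing geodesic from $y$ to $x$. In \cite{CO25} this is done by sorting geodesics into homotopy classes and comparing triangles in the universal cover. In \cite{CNO26} it is done by separate geometric estimates for nearby and distant endpoints, which are combined with two different heat kernel bounds in a modified induction.

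One does not need to know where the bridge is. It is enough that
\begin{equation}\label{introbridge}
q(s,z)\le C\min(s,t-s,1)^{-d/2}.
\end{equation}
To see why this holds, write $\tau=\min(s,t-s,1)$ and apply $\Delta_z\log$ to $q$. The denominator $P_t(y,x)$, whose size is delicate at the cut locus, disappears. Each factor of the numerator contributes at least $-C/\tau$, by an inequality of Li--Yau type. Hence $\Delta q\ge-Cq/\tau$, and a probability density with this property cannot exceed a constant times $\tau^{-d/2}$.

Several ingredients are borrowed. The inequality of Li--Yau type is known. It goes back to Li and Yau \cite{LY86} when $\Ric\ge0$, and versions for general compact spaces are due to Hamilton \cite{Ham93}, Gigli and Tamanini \cite{GT17}, Zhang \cite{Zha21}, and Song, Wu and Zhu \cite{SWZ23}. We prove the form we need in full, as Lemma~\ref{lem:LY}. Estimates of this kind are used in \cite{GT17} to bound the densities of entropic interpolations, which are mixtures of bridges, when the end marginals have bounded densities. Dividing the solution by $J_0$ is Huang's idea \cite{Hua17}, mentioned as an option in \cite[Remark 3.2]{CO25}, and the exponential weight in time is as in \cite{FK09}. What we add is the passage from Lemma~\ref{lem:LY} to \eqref{introbridge}, which replaces all the geometry of geodesics. We also derive \eqref{lower} from a Cameron--Martin shift of the constant mode of the noise, in place of a Feynman--Kac formula or a comparison principle.

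Section~\ref{sec:noise} describes the noise and reduces \eqref{key} to \eqref{introbridge}, which is proved in Section~\ref{sec:bridge}. Parts (1) and (2) of Theorem~\ref{th:main} are proved in Sections~\ref{sec:upper} and~\ref{sec:lower}.

\medskip
The following conventions are in force.
\begin{itemize}
\item Constants $C$ depend only on $M,\alpha,\rho$ and may vary. Constants with a subscript are fixed.
\item $dz$ is the volume measure, $m_0=\operatorname{vol}(M)$, and $P_t\varphi(x)=\int_MP_t(x,z)\varphi(z)dz$.
\item $\|\cdot\|_p$ is the norm of $L^p(\Omega)$, and $\tau(s,t)=\min(s,t-s,1)$ for $0<s<t$.
\item Dalang's condition holds. Initial measures are non-negative and, except in the uniqueness proof, non-zero; for $\mu=0$ the solution is $u=0$.
\end{itemize}

\section{The Heat Kernel and the Colored Noise}\label{sec:noise}
The heat kernel is smooth, positive and symmetric, has total mass one, and satisfies the semigroup identity. The only short-time information we use is the rough bound
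\begin{equation}\label{HK}
e^{-C_0/(t\wedge1)}\le P_t(x,y)\le C_0(t\wedge1)^{-d/2},\qquad t>0,\ x,y\in M.
\end{equation}
For $t\le1$ this is the classical two-sided Gaussian estimate (\cite{LY86}, \cite[Chapter 5]{SC02}), with the distance replaced by the diameter on the left and by $0$ on the right. It persists for $t>1$, since $P_t(x,y)$ is then an average of values of $P_1$.

Let $(\phi_n)_{n\ge0}$ be an orthonormal basis of $L^2(M)$ with $-\Delta\phi_n=\lambda_n\phi_n$ and $0=\lambda_0<\lambda_1\le\cdots$. Then
\begin{equation}\label{spectral}
P_t(x,y)-\frac1{m_0}=\sum_{n\ge1}e^{-\lambda_nt/2}\phi_n(x)\phi_n(y).
\end{equation}
By the Cauchy--Schwarz inequality, this is at most $Ce^{-\lambda_1t/2}$ in absolute value for $t\ge1$.

\begin{definition}[\cite{CO25}]
For $\varphi=\sum a_n\phi_n$ and $\psi=\sum b_n\phi_n$ in $L^2(M)$, put
\[
\langle\varphi,\psi\rangle_{\alpha,\rho}=\rho a_0b_0+\sum_{n\ge1}\lambda_n^{-\alpha}a_nb_n .
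\]
The noise $W$ is the centered Gaussian family with $\E[W_t(\varphi)W_s(\psi)]=(t\wedge s)\langle\varphi,\psi\rangle_{\alpha,\rho}$. Its completed filtration is $(\mathcal F_t)$.
\end{definition}

By \eqref{spectral}, $\langle\varphi,\psi\rangle_{\alpha,\rho}=\iint\varphi(z)\psi(z')\G(dz,dz')$ for the signed measure
\[
\G(dz,dz')=\begin{cases}
\displaystyle\left(\frac\rho{m_0}+\frac1{2^\alpha\Gamma(\alpha)}\int_0^\infty r^{\alpha-1}\Big(P_r(z,z')-\frac1{m_0}\Big)dr\right)dz\,dz',&\alpha>0,\\[3mm]
\displaystyle\frac{\rho-1}{m_0}\,dz\,dz'+\delta_z(dz')\,dz,&\alpha=0.
\end{cases}
\]
The integral over $r\ge1$ is bounded. Hence $|\G|\le\Lambda$, where, for a suitable $C$,
\[
\Lambda(dz,dz'):=\begin{cases}
\displaystyle C\left(1+\int_0^1r^{\alpha-1}P_r(z,z')dr\right)dz\,dz',&\alpha>0,\\[3mm]
C\big(dz\,dz'+\delta_z(dz')\,dz\big),&\alpha=0.
\end{cases}
\]
The measure $\Lambda$ is finite, symmetric and positive definite, so $W$ is a worthy martingale measure with dominating measure $\Lambda\,ds$. We recall what this provides \cite[Chapter 2]{Wal86}. Call a predictable field $X$ \emph{integrable on $(0,t)$} if
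\[
\E\int_0^tds\iint_{M^2}|X(s,z)X(s,z')|\Lambda(dz,dz')<\infty .
\]
For such fields, $(X\cdot W)_t=\int_0^t\int_MX(s,z)W(dz,ds)$ is the terminal value of a continuous centered $L^2$ martingale with quadratic variation $\int_0^tds\iint X(s,z)X(s,z')\G(dz,dz')$. In particular,
\begin{equation}\label{iso}
\E[(X\cdot W)_t(Y\cdot W)_t]=\int_0^tds\iint_{M^2}\E[X(s,z)Y(s,z')]\,\G(dz,dz').
\end{equation}
For $p\ge2$, the Burkholder--Davis--Gundy inequality holds with constant $2\sqrt p$ \cite{CK91}. Combined with the inequalities of Minkowski and H\"older, it gives
\begin{equation}\label{BDG}
\|(X\cdot W)_t\|_p^2\le4p\int_0^tds\iint_{M^2}\|X(s,z)\|_p\|X(s,z')\|_p\,\Lambda(dz,dz').
\end{equation}
A predictable field is integrable whenever the right side of \eqref{BDG} is finite.

The next lemma is the reason why a bound on the height of the bridge density suffices.

\begin{lemma}\label{lem:energy}
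Let $q,q'$ be probability densities on $M$ with $q\le A\tau^{-d/2}$, where $A\ge1$ and $0<\tau\le1$. Then
\[
\iint_{M^2}q(z)q'(z')\Lambda(dz,dz')\le CA\tau^{-\gamma}.
\]
\end{lemma}
\begin{proof}
Let $\alpha>0$. For $r\le1$ we have $P_rq\le A\tau^{-d/2}$, and also $P_rq\le C_0r^{-d/2}$ by \eqref{HK}. Therefore
\[
\int_0^1r^{\alpha-1}P_rq\,dr\le A\tau^{-d/2}\int_0^\tau r^{\alpha-1}dr+C_0\int_\tau^1r^{\alpha-d/2-1}dr\le\Big(\frac A\alpha+\frac{C_0}\gamma\Big)\tau^{-\gamma},
\]
because $\alpha-d/2\ge-\gamma$. Now integrate against $q'$. If $\alpha=0$, then $d=1$, $\gamma=1/2$, and $\int_Mqq'\le A\tau^{-1/2}$.
\end{proof}

\section{The Density of the Brownian Bridge}\label{sec:bridge}
For $0<s<t$ and $x\in M$, set
\begin{equation}\label{qdef}
q^\mu_{t,x}(s,z):=\frac{P_{t-s}(x,z)J_0(s,z)}{J_0(t,x)}.
\end{equation}
By the semigroup identity this is a probability density in $z$. For $\mu=\delta_y$ it is the bridge density in \eqref{key}. This section establishes the following bound.

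\begin{theorem}\label{th:bridge}
There is a constant $C_M$, depending only on $M$, such that
\[
q^\mu_{t,x}(s,z)\le C_M\,\tau(s,t)^{-d/2}\qquad\text{for all }\mu,\quad 0<s<t,\quad x,z\in M.
\]
\end{theorem}

\subsection{Preparation: an inequality of Li--Yau type}

\begin{lemma}\label{lem:LY}
There is a constant $C_1$, depending only on $M$, such that for every non-zero finite measure $\nu$ the function $h(t,z)=\int_MP_t(z,y)\nu(dy)$ satisfies
\[
\Delta\log h(t,\cdot)\ge-\frac{C_1}{t\wedge1},\qquad t>0.
\]
\end{lemma}
\begin{proof}
We may assume $\nu(M)=1$. Choose $K\ge0$ with $\Ric\ge-K$, and let $\ell=\log h$, so that $\partial_s\ell=\frac12\Delta\ell+\frac12|\nabla\ell|^2$. Consider the operator $L=\partial_s-\frac12\Delta-\langle\nabla\ell,\nabla\,\cdot\,\rangle$. Then $L\ell=-\frac12|\nabla\ell|^2$, and by Bochner's formula
\[
L\Delta\ell=\tfrac12\Delta|\nabla\ell|^2-\langle\nabla\ell,\nabla\Delta\ell\rangle
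=|\nabla^2\ell|^2+\Ric(\nabla\ell,\nabla\ell)\ge\frac{(\Delta\ell)^2}d-K|\nabla\ell|^2 .
\]
Fix $t>0$, put $r=(t\wedge1)/2$, and work on $[t-r,t]\times M$. All times in this interval are at least $r$, so \eqref{HK} gives $|\ell|\le A/r$ there, with $A$ depending only on $M$. Define
\[
w:=-\Delta\ell-2K(A/r-\ell).
\]
The gradient terms cancel in $Lw$, and we obtain
\begin{equation}\label{w}
Lw\le-\frac{(\Delta\ell)^2}d,\qquad w\le-\Delta\ell\le w+\frac{4KA}r .
\end{equation}

We claim that $\Phi(s,z):=(s-t+r)w(s,z)$ is at most $d$. Suppose its maximum is positive. At a maximum point we have $s>t-r$, so $\partial_s\Phi\ge0$, $\nabla\Phi=0$ and $\Delta\Phi\le0$. Moreover $0<w\le-\Delta\ell$ there. By \eqref{w}, at that point
\[
0\le L\Phi=w+(s-t+r)Lw\le w-(s-t+r)\frac{w^2}d=w\Big(1-\frac\Phi d\Big),
\]
which proves the claim. Taking $s=t$ gives $w(t,\cdot)\le d/r$, and hence $-\Delta\ell(t,\cdot)\le(d+4KA)/r$.
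\end{proof}

\begin{remark}
This is the maximum principle argument of \cite{LY86}. In \cite{SWZ23} the term $K|\nabla\ell|^2$ is controlled by a separate gradient estimate. Cancelling it against a multiple of $\ell$, a device found in \cite{Ham93}, saves that step.
\end{remark}

\subsection{Proof of Theorem \ref{th:bridge}}
Write $q=q^\mu_{t,x}(s,\cdot)$ and $\tau=\tau(s,t)$. Lemma~\ref{lem:LY}, applied with $\nu=\delta_x$ and with $\nu=\mu$, gives
\[
\Delta\log q=\Delta\log P_{t-s}(x,\cdot)+\Delta\log J_0(s,\cdot)\ge-\frac{2C_1}\tau .
\]
Thus $\Delta q=q\,(\Delta\log q+|\nabla\log q|^2)\ge-2C_1q/\tau$. Since $q$ is smooth and $P_r$ preserves order,
\[
\partial_rP_rq=\tfrac12P_r\Delta q\ge-\frac{C_1}\tau P_rq .
\]
So $e^{C_1r/\tau}P_rq$ is non-decreasing in $r$. Comparing $r=0$ with $r=\tau$, and using \eqref{HK} and $\int_Mq=1$, we conclude that
\[
q\le e^{C_1}P_\tau q\le e^{C_1}C_0\,\tau^{-d/2}.
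\]
This is the assertion, with $C_M=e^{C_1}C_0$.\qed

\subsection{Upper bound for the integral \eqref{key}}

\begin{corollary}\label{cor:key}
Given $t>0$, points $x,x'\in M$ and initial measures $\mu,\mu'$, let
\[
Q(s):=\iint_{M^2}q^\mu_{t,x}(s,z)\,q^{\mu'}_{t,x'}(s,z')\,\Lambda(dz,dz').
\]
Then $Q(s)\le C\tau(s,t)^{-\gamma}$, and for every $\theta>0$,
\[
\int_0^te^{2\theta s}Q(s)ds\le C_2\big(\theta^{-1}+\theta^{\gamma-1}\big)e^{2\theta t},
\]
where $C_2$ depends only on $M,\alpha,\rho$.
\end{corollary}
\begin{proof}
The first bound is Theorem~\ref{th:bridge} combined with Lemma~\ref{lem:energy}. For the second, substitute $r=s\wedge(t-s)$ on each half of $(0,t)$. Since $t-s\ge r$ and $\gamma<1$,
\[
\int_0^te^{-2\theta(t-s)}\tau(s,t)^{-\gamma}ds\le2\int_0^\infty e^{-2\theta r}(1+r^{-\gamma})dr\le C\big(\theta^{-1}+\theta^{\gamma-1}\big).\qedhere
\]
\end{proof}

In particular, the choice $\theta=1/t$ bounds \eqref{key} by $C(t+t^{1-\gamma})$, uniformly in the four endpoints.

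\section{Existence, Uniqueness and the Moment Upper Bound}\label{sec:upper}

\begin{definition}
For a predictable field $v$ on $(0,\infty)\times M$, let
\[
Tv(t,x):=\beta\int_0^t\!\int_MP_{t-s}(x,z)v(s,z)W(dz,ds),
\]
provided the integrand is integrable on $(0,t)$. A mild solution of \eqref{PAM} is a predictable field $u$ such that, for every $(t,x)$, $Tu(t,x)$ is defined and $u(t,x)=J_0(t,x)+Tu(t,x)$ almost surely.
\end{definition}

An adapted $L^2(\Omega)$-continuous field has a predictable version, by approximation with step fields, and we always use such a version.

Fix $C_*$ so large that $4C_2(C_*^{-1}+C_*^{\gamma-1})\le1/4$. For $p\ge2$ and $\theta$ as in \eqref{upper}, Corollary~\ref{cor:key} becomes
\begin{equation}\label{quarter}
4p\beta^2\int_0^te^{2\theta s}Q(s)ds\le\frac14e^{2\theta t}.
\end{equation}
Following \cite{Hua17}, we measure fields in the norm
\[
N_p(v):=\sup_{t>0,\,x\in M}\frac{\|v(t,x)\|_p}{e^{\theta t}J_0(t,x)}.
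\]

\begin{lemma}\label{lem:contraction}
If $v$ is predictable and $N_p(v)<\infty$, then $Tv$ is well defined, adapted and $L^p(\Omega)$-continuous, and $N_p(Tv)\le\frac12N_p(v)$.
\end{lemma}
\begin{proof}
By homogeneity assume $N_p(v)\le1$. By \eqref{qdef},
\begin{equation}\label{integrand}
\|P_{t-s}(x,z)v(s,z)\|_p\le J_0(t,x)\,e^{\theta s}\,q^\mu_{t,x}(s,z).
\end{equation}
Insert this in \eqref{BDG} and use \eqref{quarter} with $x'=x$ and $\mu'=\mu$. We find that $Tv(t,x)$ is defined and
\[
\|Tv(t,x)\|_p^2\le J_0(t,x)^2\cdot4p\beta^2\int_0^te^{2\theta s}Q(s)ds\le\frac14e^{2\theta t}J_0(t,x)^2 .
\]

Adaptedness is clear. For continuity, let $0<\eta<1/2$ and define $T_\eta v$ like $Tv$, but with the kernel $\mathbf 1_{[\eta t,(1-\eta)t]}(s)P_{t-s}(x,z)$. Let $t$ range over a compact subset of $(0,\infty)$. These kernels are then uniformly bounded, and they vanish outside a compact set of times on which $\|v(s,z)\|_p$ is bounded. As $(t',x')\to(t,x)$, they converge for every $z$ and all but two values of $s$. Since $\Lambda$ is finite, \eqref{BDG} and dominated convergence show that $T_\eta v$ is $L^p(\Omega)$-continuous. Finally, \eqref{BDG}, \eqref{integrand} and the first bound of Corollary~\ref{cor:key} give
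\[
\|(Tv-T_\eta v)(t,x)\|_p^2\le Cp\beta^2e^{2\theta t}J_0(t,x)^2\int_0^{\eta t}(1+r^{-\gamma})dr,
\]
which tends to $0$ locally uniformly in $(t,x)$ as $\eta\downarrow0$.
\end{proof}

The correlation formula is stated in terms of the kernels $\mathcal L_0(t,y,x,y',x')=P_t(y,x)P_t(y',x')$ and
\[
\mathcal L_{n+1}(t,y,x,y',x')=\int_0^tds\iint_{M^2}P_{t-s}(x,z)P_{t-s}(x',z')\mathcal L_n(s,y,z,y',z')\G(dz,dz').
\]
They play no part in the proof of Theorem~\ref{th:main}.

\begin{theorem}\label{th:wp}
Equation \eqref{PAM} has a mild solution $u$, unique up to modification. For each $p\ge2$ it is $L^p(\Omega)$-continuous on $(0,\infty)\times M$ and satisfies \eqref{upper}. Moreover,
\begin{equation}\label{twopoint}
\E[u(t,x)u(t,x')]=J_0(t,x)J_0(t,x')+\iint_{M^2}\sum_{n\ge1}\beta^{2n}\mathcal L_n(t,y,x,y',x')\,\mu(dy)\mu(dy').
\end{equation}
\end{theorem}
\begin{proof}
\emph{Step 1: Existence and the moment bound.} Let $u_0=J_0$ and $u_{n+1}=Tu_n$. By Lemma~\ref{lem:contraction}, each $u_n$ is adapted and $L^p(\Omega)$-continuous, and $N_p(u_n)\le2^{-n}$ for every $p\ge2$. Hence
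\begin{equation}\label{series}
u:=\sum_{n\ge0}u_n
\end{equation}
converges in every norm $N_p$, and thus locally uniformly in $L^p(\Omega)$. The sum is adapted and $L^p(\Omega)$-continuous, and $N_p(u)\le2$, which is \eqref{upper}. As $T$ is linear and bounded for $N_p$, we have $u=J_0+Tu$.

\smallskip
\emph{Step 2: Uniqueness.} We use the usual chaos argument. The difference $v$ of two mild solutions satisfies $v=Tv$, so $v(t,x)$ is a centered element of $L^2(\mathcal F_t)$. Given bounded deterministic measurable functions $h_1,h_2,\dots$, let $I^0_t=1$ and $I^{n+1}_t=\int_0^t\int_MI^n_sh_{n+1}(s,z)W(dz,ds)$. By \eqref{iso},
\[
\E[v(t,x)I^{n+1}_t]=\beta\int_0^tds\iint_{M^2}P_{t-s}(x,z)\,\E[v(s,z)I^n_s]\,h_{n+1}(s,z')\G(dz,dz').
\]
By induction, $\E[v(t,x)I^n_t]=0$ for all $n,t,x$. The iterated integrals $I_t^n$ span a dense subspace of $L^2(\mathcal F_t)$ \cite[Section 1.1]{Nua06}, so $v(t,x)=0$ almost surely.

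\smallskip
\emph{Step 3: Correlations.} Take $p=2$. Induction on $n$, using \eqref{quarter} for the initial measures $\delta_y$ and $\delta_{y'}$, gives $\beta^{2n}|\mathcal L_n|\le4^{-n}e^{2\theta t}\mathcal L_0$. So the integrals and the series in \eqref{twopoint} converge absolutely. Since $u_0$ is deterministic and $u_n$ is centered for $n\ge1$, induction with \eqref{iso} and Fubini's theorem gives
\[
\E[u_n(t,x)u_k(t,x')]=\mathbf 1_{\{n=k\}}\,\beta^{2n}\iint_{M^2}\mathcal L_n(t,y,x,y',x')\mu(dy)\mu(dy').
\]
Summing over $n$ and $k$ yields \eqref{twopoint}.
\end{proof}

\begin{remark}
In the correlation formula of \cite{CO25} the series is printed as starting from $\mathcal L_0$. Its index should be shifted as in \eqref{twopoint}, because $\mathcal L_0$ already accounts for the term $J_0(t,x)J_0(t,x')$.
\end{remark}

\section{Lower Bound for an Arbitrary Initial Measure}\label{sec:lower}
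Let $\rho>0$. The definition of the noise gives
\begin{equation}\label{zeromode}
\iint_{M^2}\varphi(z)\G(dz,dz')=\langle\varphi,1\rangle_{\alpha,\rho}=\rho\int_M\varphi(z)dz .
\end{equation}
In particular, $B_t:=(\rho m_0)^{-1/2}W_t(1)$ is a standard Brownian motion. The correlation of $u$ with its exponential martingales can be computed exactly.

\begin{theorem}\label{th:lower}
Let $c=\beta^2\rho/m_0$, $a\in\R$ and $Z_t=\exp(aB_t-a^2t/2)$. Then
\begin{equation}\label{exact}
\E[u(t,x)Z_t]=J_0(t,x)e^{a\sqrt c\,t},\qquad t>0,\ x\in M.
\end{equation}
Consequently, part (2) of Theorem~\ref{th:main} holds.
\end{theorem}
\begin{proof}
By It\^o's formula, $Z_t=1+a(\rho m_0)^{-1/2}\int_0^t\int_MZ_sW(dz,ds)$. Hence \eqref{iso} and \eqref{zeromode} show that the terms of \eqref{series} satisfy
\[
\E[u_{n+1}(t,x)Z_t]=a\sqrt c\int_0^tds\int_MP_{t-s}(x,z)\,\E[u_n(s,z)Z_s]\,dz .
\]
Since $\E Z_t=1$ and $P_{t-s}J_0(s,\cdot)=J_0(t,\cdot)$, induction gives
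\[
\E[u_n(t,x)Z_t]=J_0(t,x)\frac{(a\sqrt c\,t)^n}{n!}.
\]
The series \eqref{series} converges in $L^2(\Omega)$, so summing over $n$ proves \eqref{exact}.

By H\"older's inequality,
\[
\|u(t,x)\|_p\ge\frac{\E[u(t,x)Z_t]}{\|Z_t\|_{p/(p-1)}}=J_0(t,x)\exp\Big(a\sqrt c\,t-\frac{a^2t}{2(p-1)}\Big),
\]
and the choice $a=(p-1)\sqrt c$ gives \eqref{lower}. If $\mu(dx)=f(x)dx$ with $f\ge\varepsilon$, then $J_0\ge\varepsilon$, and the case $p=2$ yields $\E[u(t,x)^2]\ge\varepsilon^2e^{ct}$.
\end{proof}

\end{document}
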